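\documentclass[a4paper,oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Dist}{\mathbf{Dist}}
\newcommand{\Cont}{\mathbf{Cont}}
\newcommand{\res}{\textnormal{res}}
\newcommand{\op}{\textnormal{op}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\sys}{\mathbf{m}}

\begin{document}

\title{KZ Doctrines and Associated Cosheaves}
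\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we show that associated cosheaves need not exist over an
elementary base topos, by constructing a Boolean topos with a natural numbers
object and a locale in it which has no terminal cosheaf. It follows that the
monadicity theorem of Bunge, Funk, Jibladze and Streicher does not extend to
arbitrary bases, and neither does Funk's locally connected coclosure. The same
topos lacks free algebras for an infinitary equational theory, a failure which
Blass obtained using large cardinals.
\end{abstract}

\maketitle

\section{Introduction}

A distribution, in the sense of Lawvere, on a topos $\cE$ bounded over a base
topos $\cS$ is an $\cS$-cocontinuous functor $\cE\to\cS$. In terms of a site,
distributions are cosheaves. Although sheaves and cosheaves are defined by dual
conditions, their basic constructions have a different status. The associated
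sheaf functor exists over every base. The associated cosheaf functor, which is
the right adjoint to the inclusion of cosheaves into precosheaves, is obtained
over $\Set$ from the adjoint functor theorem \cite{BFbook,prasolov}.

Two theorems depend on this adjoint. Funk \cite{funk} extended Gleason's
locally connected refinement of a space \cite{gleason} to Grothendieck toposes,
by means of the terminal distribution. Bunge, Funk, Jibladze and Streicher
\cite{BFJS} extended Par\'e's theorem that $\cS^{\op}$ is monadic over $\cS$
\cite{pare}, by showing that the opposite of the category of distributions on
$\cE$ is monadic over $\cE$. This is known when $\cS=\Set$, and over any base
when $\cE$ is an essential subtopos of a presheaf topos. The obstacle in general
is the existence of the adjoint. As far as we know, it has remained open whether
associated cosheaves exist, and whether these theorems hold, over an arbitrary
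base.

This can be phrased as a question about admissibility. Distributions are
classified by a KZ doctrine \cite{BC}, whose admissible objects are the locally
connected toposes \cite{BF}. Walker \cite{walker} showed that an admissible
1-cell $L$ of a KZ doctrine $P$ is governed by a nerve $R_{L}$, as in a Yoneda
structure \cite{SW}, and that this nerve is computed from the right adjoint of
$PL$. We state two steps of the proof in these terms. The nerve of an admissible object is its
terminal distribution, so any admissible approximation to a topos gives an upper
bound for its points. Also, the right adjoint of $PL$ carries a family with no
upper bound from a topos to a locale covering it. It then remains to find a
topos whose points have no upper bound among distributions.

Our main result, Theorem \ref{main}, answers all three questions in the
negative, already for a locale in a Boolean topos with a natural numbers object.
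This counterexample is constructed in ZFC. The theorem also shows that the
three statements over $\Set$ are unprovable in ZF, provided a proper class of
strongly compact cardinals is consistent.

The closest earlier argument is that of Blass \cite{blass}, who used Gitik's
model \cite{gitik} to show that infinitary equational theories need not have
free algebras (see also \cite{LS}). Our use of the ordinals of that model is
adapted from his. The counterexamples to free algebras that we know of all rest
on large cardinals, and Proposition \ref{freealg} gives one for toposes which
does not.

\section{Background}

In this section we recall admissibility for KZ doctrines, and state the facts
about distributions that we will need. We take KZ doctrines $(P,y)$ on a
2-category $\mathscr{C}$ in the form given by Marmolejo and Wood \cite{MW}. We
follow \cite[Section 2]{walker} for left extensions, $P$-cocomplete objects and
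$P$-homomorphisms.

\begin{defn}
A 1-cell $L\colon\cA\to\cB$ is \emph{$P$-admissible} if $y_{\cA}$ has a left
extension $R_{L}\colon\cB\to P\cA$ along $L$ which is respected by every
$P$-homomorphism out of $P\cA$. We call $R_{L}$ the \emph{nerve} of $L$.
\end{defn}

The first part of the following is standard. The second is Walker's form of a
result of Bunge and Funk \cite{BF}.

\begin{prop}[{\cite[Propositions 6 and 15, Remark 16]{walker}}]\label{walker}
Let $(P,y)$ be a KZ doctrine.

(1) An object $\cA$ is $P$-cocomplete if and only if $y_{\cA}$ has a left
adjoint with invertible counit.

(2) A 1-cell $L\colon\cA\to\cB$ is $P$-admissible if and only if $PL$ has a
right adjoint $\res_{L}$. In this case $R_{L}\cong\res_{L}\cdot y_{\cB}$.
\end{prop}

From now on $\cS$ is an elementary topos with a natural numbers object $N$. We
write $\Top_{\cS}$ for the 2-category of bounded $\cS$-toposes
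$e\colon\cE\to\cS$, with 2-cells the transformations between inverse images. A
1-cell $f$ is \emph{$\cS$-essential} if $f^{*}$ has an $\cS$-indexed left
adjoint $f_{!}$. Thus $\cE$ is locally connected over $\cS$ when $e$ is
$\cS$-essential.

\begin{defn}
A \emph{distribution} on $\cE$ is an $\cS$-indexed functor
$\mu\colon\cE\to\cS$ which preserves $\cS$-indexed colimits. Distributions and
$\cS$-indexed natural transformations form a category $\Dist(\cE)$. Every point
$x\colon\cS\to\cE$ gives a distribution $x^{*}$.
\end{defn}

\begin{rem}\label{rules}
A distribution $\mu$ preserves finite colimits, and hence epimorphisms. It also
preserves copowers: for $J\in\cS$ there is an isomorphism
$\mu(X\times e^{*}J)\cong\mu X\times J$ over $\mu X$, natural in $X$ and
compatible with morphisms of distributions. We treat this as an identification.

Each $f\colon X\to e^{*}J$ therefore determines $f^{\mu}\colon\mu X\to J$ by the
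equation $\mu\langle1,f\rangle=\langle1,f^{\mu}\rangle$. Naturality gives
\[
\mu\langle h,f\rangle=\langle\mu h,f^{\mu}\rangle,\qquad
(f\cdot k)^{\mu}=f^{\mu}\cdot\mu k,\qquad
f^{\mu}\cdot\phi_{X}=f^{\nu}
\]
for all $h\colon X\to X'$, $k\colon X''\to X$ and $\phi\colon\nu\to\mu$.
\end{rem}

We collect the remaining results that we quote. They hold over any such base
$\cS$, and their proofs use no choice.

\begin{prop}\label{facts}
(1) \textnormal{\cite{BC,BF,BFbook}} There is a KZ doctrine $(M,y)$ on
$\Top_{\cS}$, the \emph{symmetric doctrine}, such that $\Top_{\cS}(\cF,M\cE)$ is
naturally equivalent to the category of $\cS$-cocontinuous functors
$\cE\to\cF$. Here $y_{\cE}$ corresponds to the identity functor, and $Mf$ acts
by precomposition with $f^{*}$. The $M$-admissible 1-cells are the
$\cS$-essential morphisms $f$, and $\res_{f}$ acts by precomposition with
$f_{!}$.

(2) \textnormal{\cite{pitts,BFbook}} For any site of $\cE$ in $\cS$, with
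underlying category $\mathbb{C}$, the category $\Dist(\cE)$ is equivalent to the
full subcategory of cosheaves in the category $\cS^{\mathbb{C}}$ of
precosheaves.

(3) \textnormal{\cite[B4.2]{elephant}} Every geometric theory over $\cS$ has a
classifying topos in $\Top_{\cS}$.

(4) \textnormal{\cite{JM}, \cite[C5.2]{elephant}} Every $\cE\in\Top_{\cS}$
admits a connected, locally connected morphism $q\colon\cY\to\cE$ with $\cY$
localic over $\cS$.

(5) \textnormal{\cite[B3.3, C3.3]{elephant}} Localic morphisms, and connected
locally connected morphisms, are stable under pullback in $\Top_{\cS}$.
\end{prop}

\section{Admissible Objects and Their Nerves}

The three questions of the introduction can be reduced to a single one about
upper bounds. Most of this reduction works for any KZ doctrine $(P,y)$ on a
2-category $\mathscr{C}$ with a biterminal object $\mathbf{1}$.

\begin{defn}
A \emph{$P$-point} of $\cA$ is an object of $\mathscr{C}(\mathbf{1},P\cA)$. A
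family of $P$-points, possibly large, is \emph{bounded} if some $P$-point
receives a morphism from each of its members. We call $\cA$ \emph{admissible} if
the 1-cell $e_{\cA}\colon\cA\to\mathbf{1}$ is $P$-admissible, and then write
$R_{\cA}$ for the nerve of $e_{\cA}$.
\end{defn}

\begin{lem}\label{nerve}
If $\cA$ is admissible, then $R_{\cA}$ is a terminal $P$-point of $\cA$.
\end{lem}

\begin{proof}
Every hom-category into $\mathbf{1}$ is equivalent to the terminal category, so
$\mathbf{1}$ is $P$-cocomplete. By Proposition \ref{walker}, both
$y_{\mathbf{1}}$ and $\res_{e_{\cA}}$ are right adjoints, and their composite is
$R_{\cA}$. Composition with $R_{\cA}$ is therefore a right adjoint functor
$\mathscr{C}(\mathbf{1},\mathbf{1})\to\mathscr{C}(\mathbf{1},P\cA)$. It sends the
identity, which is terminal, to $R_{\cA}$.
\end{proof}

\begin{lem}\label{approx}
Suppose $g\colon\cZ\to\cA$ and $f\colon\cD\to\cA$ have admissible domains, and
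$f\cong g\cdot h$ for some $h$. Then there is a morphism
$Pf\cdot R_{\cD}\to Pg\cdot R_{\cZ}$.
\end{lem}

\begin{proof}
Lemma \ref{nerve} gives a morphism $Ph\cdot R_{\cD}\to R_{\cZ}$, which we
whisker with $Pg$.
\end{proof}

\begin{lem}\label{transfer}
Suppose $L\colon\cA\to\cB$ is $P$-admissible and the counit of
$PL\dashv\res_{L}$ is invertible. If $(\mu_{i})$ is an unbounded family of
$P$-points of $\cB$, then $(\res_{L}\cdot\mu_{i})$ is an unbounded family of
$P$-points of $\cA$.
\end{lem}

\begin{proof}
A morphism $\res_{L}\cdot\mu_{i}\to\nu$ gives a morphism
$\mu_{i}\cong PL\cdot\res_{L}\cdot\mu_{i}\to PL\cdot\nu$.
\end{proof}

For the symmetric doctrine, the $M$-points of $\cE$ are its distributions. The
admissible objects are the locally connected $\cS$-toposes, and the nerve of
such a topos is its connected components functor $e_{!}$.

\begin{prop}\label{reduction}
Suppose $\cE\in\Top_{\cS}$ has a family of points $(x_{i})$ such that the family
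of distributions $(x_{i}^{*})$ is unbounded. Let $q\colon\cY\to\cE$ be a
connected, locally connected morphism in $\Top_{\cS}$, possibly the identity.
Then:

(a) $\Dist(\cY)$ has no terminal object, and no weakly terminal object;

(b) for every site of $\cY$, the inclusion of cosheaves into precosheaves has no
right adjoint;

(c) no functor $\Dist(\cY)^{\op}\to\cY$ has a left adjoint, and in particular
none is monadic;

(d) there is no morphism $g\colon\cZ\to\cY$, with $\cZ$ locally connected over
$\cS$, through which every morphism from a locally connected $\cS$-topos to
$\cY$ factors. If $\cY$ is localic over $\cS$, this remains so when we only ask
that morphisms from locally connected locales factor.
\end{prop}

\begin{proof}
(a) The morphism $q$ is $\cS$-essential, and so $M$-admissible. Since $q^{*}$ is
fully faithful, $q_{!}q^{*}\to1$ is invertible, and hence so is the counit of
$Mq\dashv\res_{q}$. By Lemma \ref{transfer}, $\Dist(\cY)$ contains an unbounded
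family. A weakly terminal object would bound it.

(b) A right adjoint would send the terminal precosheaf to a terminal cosheaf.

(c) A left adjoint would send the initial object of $\cY$ to a terminal
distribution.

(d) Pull $q$ back along $x_{i}$ to obtain $f_{i}\colon\cD_{i}\to\cY$ and
$e_{i}\colon\cD_{i}\to\cS$ with $q\cdot f_{i}\cong x_{i}\cdot e_{i}$. By
Proposition \ref{facts}(5), $e_{i}$ is connected and locally connected. If $\cY$
is localic over $\cS$, then $q$ is localic, and hence so is $e_{i}$. We have
\[
M(q\cdot f_{i})\cdot R_{\cD_{i}}
\;\cong\;(e_{i})_{!}\,f_{i}^{*}\,q^{*}
\;\cong\;(e_{i})_{!}\,e_{i}^{*}\,x_{i}^{*}
\;\cong\;x_{i}^{*}.
\]
If every $f_{i}$ factored through $g$, then by Lemma \ref{approx} the
distribution $M(q\cdot g)\cdot R_{\cZ}$ would bound the family $(x_{i}^{*})$.
\end{proof}

\section{Rigid Systems and Distributions}

We now look for a topos with many points that no distribution can identify.
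Since distributions need not preserve products, we use a structure whose
essential features are expressed by colimits and copowers. Fix an object
$I\in\cS$.

\begin{defn}\label{system}
A \emph{simulation system} in an $\cS$-topos $e\colon\cF\to\cS$ consists of
objects $A$, $B$ and $Q$, morphisms
\[
\ell\colon A\to e^{*}I,\qquad p\colon Q\to B,\qquad
v\colon Q\times e^{*}N\to X,\qquad\textnormal{where }X:=A+B,
\]
and a subobject $\langle d_{0},d_{1}\rangle\colon D\rightarrowtail X\times X$.
Writing $x\leq x'$ for this relation and $s_{m}$ for $v(s,m)$, we require:

(S1) $p$ is an epimorphism, and $\leq$ is reflexive;

(S2) if $x\leq x'$, then either $x,x'\in B$, or else $x,x'\in A$ and
$\ell x=\ell x'$;

(S3) if $ps\leq ps'$, then for each $m\in e^{*}N$ there exists $m'\in e^{*}N$
with $s_{m}\leq s'_{m'}$.
\end{defn}

One may think of $A$ as a set of labelled atoms. An element of $B$ is a node
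which can be presented, in many ways, by a sequence of smaller elements.

Each axiom asserts that a certain morphism, built from the data and from
constant objects by finite limits and colimits, is an epimorphism. Simulation
systems are therefore the models of a geometric theory over $\cS$. We write
$\cE_{I}$ for its classifying topos, and keep the letters of Definition
\ref{system} for the generic system. A system $\sys$ in $\cS$ determines a point
$x_{\sys}$ of $\cE_{I}$, and we write $X_{\sys}$ for $x_{\sys}^{*}X$, and so on.

For the rest of this section we suppose that $\cS$ is \emph{concrete}. By this
we mean that it comes with a faithful functor to $\Set$ which preserves finite
limits and finite colimits and sends $N$ to $\bN$. We can then speak of elements
of objects of $\cS$, and check the axioms above on elements.

\begin{defn}
A simulation system in $\cS$ is \emph{rigid} if:

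(R1) the relation on elements given by the pairs $(s_{m},ps)$ is well-founded;

(R2) $\leq$ is antisymmetric;

(R3) $x\leq x'$ for all atoms $x,x'$ with the same label, and $ps\leq ps'$
whenever for each $m$ there exists $m'$ with $s_{m}\leq s'_{m'}$.
\end{defn}

\begin{prop}\label{embedding}
Suppose $\sys$ is a rigid simulation system in $\cS$ and $\mu$ is a distribution
on $\cE_{I}$. Then for every morphism $\phi\colon x_{\sys}^{*}\to\mu$, the
component $\phi_{X}\colon X_{\sys}\to\mu X$ is injective.
\end{prop}

\begin{proof}
Let $\preceq$ be the preorder on the elements of $\mu X=\mu A+\mu B$ generated
by the pairs $(\mu d_{0}(r),\mu d_{1}(r))$ for $r\in\mu D$. For $s\in\mu Q$ and
$m\in\bN$, write $s_{m}:=\mu v(s,m)$, using Remark \ref{rules}. Define a
preorder on the elements of $\mu Q$ by
\[
s\sqsubseteq s'\quad\iff\quad
\textnormal{for each $m$ there exists $m'$ with }s_{m}\preceq s'_{m'}.
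\]
We proceed in three parts.

\textsc{Part 1:} \emph{If $x\preceq x'$, then either $x,x'\in\mu B$, or else
$x,x'\in\mu A$ and $\ell^{\mu}x=\ell^{\mu}x'$.}

By (S2) we have $D=D_{A}+D_{B}$, where $d_{0}$ and $d_{1}$ restrict to maps
$D_{B}\to B$, and to maps $D_{A}\to A$ with $\ell d_{0}=\ell d_{1}$. As
$\mu D=\mu D_{A}+\mu D_{B}$, the claim holds for the generating pairs. It
follows for all pairs, since the conclusion is a reflexive and transitive
condition.

\textsc{Part 2:} \emph{If $\mu p(s)\preceq\mu p(s')$, then $s\sqsubseteq s'$.}

In $\cE_{I}$, form the objects
\begin{align*}
W&:=\{(s,s')\in Q\times Q\mid ps\leq ps'\},\\
V&:=\{((s,s'),m,m')\in W\times e^{*}N\times e^{*}N\mid s_{m}\leq s'_{m'}\},
\end{align*}
with projections $w_{0},w_{1}\colon W\to Q$, $a\colon V\to W$ and
$n_{0},n_{1}\colon V\to e^{*}N$. There are morphisms $\rho\colon W\to D_{B}$ and
$\theta\colon V\to D$ with
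\[
d_{i}\cdot\rho=p\cdot w_{i},\qquad
d_{i}\cdot\theta=v\cdot\langle w_{i}\cdot a,n_{i}\rangle\qquad(i=0,1).
\]
The morphism $\rho$ is epic, being a pullback of $p\times p$. The morphism
$\langle a,n_{0}\rangle\colon V\to W\times e^{*}N$ is epic by (S3).

Take $w\in\mu W$ and $m\in\bN$. The map
$\mu\langle a,n_{0}\rangle=\langle\mu a,n_{0}^{\mu}\rangle$ is surjective, so
there is $z\in\mu V$ with $\mu a(z)=w$ and $n_{0}^{\mu}(z)=m$. Put
$m':=n_{1}^{\mu}(z)$. By Remark \ref{rules}, the element $\mu\theta(z)$ of
$\mu D$ witnesses $(\mu w_{0}(w))_{m}\preceq(\mu w_{1}(w))_{m'}$. Hence
\begin{equation}\label{step}
\mu w_{0}(w)\sqsubseteq\mu w_{1}(w)\qquad\textnormal{for all }w\in\mu W.
\end{equation}

The epimorphism $p$ is the coequalizer of its kernel pair. So $\mu B$ is the
quotient of $\mu Q$ by the equivalence relation generated by the image of
$\mu(Q\times_{B}Q)$. Since $\leq$ is reflexive, the kernel pair factors through
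$(w_{0},w_{1})$, with its projections taken in either order. By \eqref{step},
any two elements of $\mu Q$ with the same image in $\mu B$ are therefore related
by $\sqsubseteq$ in both directions. Thus $\sqsubseteq$ descends to a preorder
on $\mu B$.

As $\mu\rho$ is surjective, \eqref{step} also shows that this preorder contains
every pair coming from $\mu D_{B}$. By Part 1 these pairs generate the
restriction of $\preceq$ to $\mu B$, which proves the claim.

\textsc{Part 3:} \emph{For $x,x'\in X_{\sys}$, if $\phi x\preceq\phi x'$ then
$x\leq x'$.}

We use well-founded induction on $x$, by (R1). The map $\phi_{X}$ preserves the
two summands and the labels. So by Part 1, either $x$ and $x'$ are atoms with
the same label, or both lie in $B_{\sys}$. In the first case (R3) applies.

In the second case, take $s,s'\in Q_{\sys}$ with $ps=x$ and $ps'=x'$. Naturality
gives $\mu p(\phi s)=\phi x$ and $(\phi s)_{m}=\phi(s_{m})$, and likewise for
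$s'$. By Part 2, for each $m$ there exists $m'$ with
$\phi(s_{m})\preceq\phi(s'_{m'})$. The inductive hypothesis gives
$s_{m}\leq s'_{m'}$, and so $x\leq x'$ by (R3).

Finally, if $\phi x=\phi x'$, then $x\leq x'\leq x$ by Part 3, and $x=x'$ by
(R2).
\end{proof}

\section{Base Toposes without Associated Cosheaves}

By Propositions \ref{reduction} and \ref{embedding}, it suffices to find a
concrete base in which no object contains all rigid systems. We use a category
of group actions in which taking a power object raises a certain depth by at
most one, while rigid systems have arbitrarily large depth. The idea that each
further power set reveals new supports is familiar from Monro's models of set
theory \cite{monro}. Our group was suggested by the iterated weak$^{*}$ derived
sets of Banach \cite{banach}.

For $n\in\bN$, let $T_{n}$ be the tree of sequences of natural numbers of length
at most $n$, and let $T$ be the disjoint union of these trees. The
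\emph{height} of $t\in T_{n}$ is $n$ minus its length. Nodes of height $0$ are
\emph{leaves}, and every other node $t$ has \emph{children} $tm$ for $m\in\bN$.

\begin{defn}
Let $G$ be the group, under pointwise addition, of functions
$g\colon T\to\mathbb{Z}/2$ such that for every node $t$ of positive height,
\[
g(tm)=g(t)\qquad\textnormal{for all but finitely many }m.
\]
For finite $F\subseteq T$, let $F^{+}$ consist of the nodes in $F$ and their
children. Put
\begin{align*}
U_{F}&:=\{g\in G\mid g(t)=0\textnormal{ for all }t\in F^{+}\},\\
U_{F,k}&:=\{g\in G\mid g(t)=0\textnormal{ for all }t\in F^{+}
\textnormal{ of height at most }k\}.
\end{align*}
A $G$-set has \emph{depth at most $k$} if each of its elements is fixed by
$U_{F,k}$ for some finite $F$. We write $\cS_{G}$ for the category of those
$G$-sets which have depth at most $k$ for some $k$.
\end{defn}

We topologize $G$ by taking the subgroups $U_{F}$ as a base of neighbourhoods of
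$0$. Since $U_{F}\subseteq U_{F,k+1}\subseteq U_{F,k}$, the category $\cS_{G}$
is a full subcategory of the topos $\Cont(G)$ of continuous $G$-sets.

\begin{lem}\label{cut}
For every finite $F\subseteq T$ and every $k$, there is a set $K\subseteq T$
such that:

(i) $K$ contains every node of $F^{+}$ of height at most $k$;

(ii) every node of $K$ has height at most $k+1$;

(iii) if $g\in G$, then so is the function $g|_{K}$ which agrees with $g$ on $K$
and vanishes elsewhere.
\end{lem}

\begin{proof}
Let $K$ consist of the nodes of $F$ of height at most $k+1$, together with all
their descendants. Then (i) and (ii) are immediate. For (iii), let $t$ have
positive height. If $t\in K$, then all children of $t$ lie in $K$, so the
condition on $g|_{K}$ at $t$ is the condition on $g$. If $t\notin K$, then any
child of $t$ in $K$ belongs to $F$. So $g|_{K}$ vanishes at $t$ and at all but
finitely many of its children.
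\end{proof}

\begin{prop}\label{topos}
The category $\cS_{G}$ is a concrete Boolean topos with a natural numbers
object, and its inclusion into $\Cont(G)$ is logical.
\end{prop}

\begin{proof}
The $G$-sets of depth at most $k$ include those with trivial action. They are
closed under subobjects, quotients and finite coproducts, and also under binary
products, since $U_{F\cup F',k}=U_{F,k}\cap U_{F',k}$. So $\cS_{G}$ is closed
under finite limits and colimits, and contains $2$ and $\bN$. It remains to show
that it is closed under power objects.

Let $Z$ have depth at most $k$. Its power object in $\Cont(G)$ consists of the
subsets $Z'\subseteq Z$ which are invariant under some $U_{F}$. We claim that
such a subset is invariant under $U_{F,k+1}$, so that the power object has depth
at most $k+1$.

Take $g\in U_{F,k+1}$ and $z\in Z'$. Choose a finite $F'$ such that $U_{F',k}$
fixes $z$, let $K$ be given by Lemma \ref{cut} for $F'$ and $k$, and put
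$h:=g|_{K}\in G$. By (ii), $g$ vanishes on $F^{+}\cap K$, so $h\in U_{F}$. By
(i), $g-h\in U_{F',k}$. Hence $gz=hz\in Z'$, as required.
\end{proof}

Let $I$ be the $G$-set of pairs $[t,\varepsilon]$, with $t$ a leaf of $T$ and
$\varepsilon\in\mathbb{Z}/2$, where
$g[t,\varepsilon]=[t,\varepsilon+g(t)]$. It has depth at most $0$.

\begin{lem}\label{deep}
For each $k$ there is a rigid simulation system $\sys$ in $\cS_{G}$, with labels
in $I$, such that $X_{\sys}$ admits no monomorphism into an object of depth at
most $k$.
\end{lem}

\begin{proof}
Put $n:=k+2$. The set $X_{\sys}$ has elements of two kinds:

$\bullet$ symbols $[t,\varepsilon]$, for $t\in T_{n}$ and
$\varepsilon\in\mathbb{Z}/2$;

$\bullet$ symbols $\langle t,c\rangle$, for $t\in T_{n}$ of positive height and
$c\colon\bN\to\mathbb{Z}/2$ eventually constant, with eventual value
$c(\infty)$.

\noindent The action is given by
\[
g[t,\varepsilon]=[t,\varepsilon+g(t)],\qquad
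g\langle t,c\rangle=\langle t,\;m\mapsto c(m)+g(tm)\rangle.
\]
Let $A_{\sys}$ consist of the $[t,\varepsilon]$ with $t$ a leaf, let $\ell$ be
its inclusion into $I$, and let $B_{\sys}$ be its complement. We assign
\emph{members} to each element of $B_{\sys}$ as follows:
\begin{align*}
\textnormal{the members of }\langle t,c\rangle
&\textnormal{ are the }[tm,c(m)]\textnormal{ for }m\in\bN;\\
\textnormal{the members of }[t,\varepsilon]
&\textnormal{ are the }\langle t,c\rangle\textnormal{ with }
c(\infty)=\varepsilon.
\end{align*}
Membership is preserved by $G$, because $g(tm)$ is eventually $g(t)$. We note
three further properties.

First, membership is well-founded. If $t$ has height $j$, give
$[t,\varepsilon]$ rank $2j$ and $\langle t,c\rangle$ rank $2j-1$. Passing to a
member then lowers the rank by one.

Second, each $x\in B_{\sys}$ has a countably infinite set of members. If $t$ is
the node occurring in $x$, then $U_{\{t\},n}$ fixes $x$ and each of its members.

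Third, if $x,x'\in B_{\sys}$ and every member of $x$ is a member of $x'$, then
$x=x'$. Indeed $x$ and $x'$ must be of the same kind. A single member determines
an element $[t,\varepsilon]$, and the members $[tm,c(m)]$ together determine
$\langle t,c\rangle$.

Now let $Q_{\sys}$ be the $G$-set of bijections $s$ from $\bN$ to the set of
members of some $x\in B_{\sys}$. This $x$ is unique, and we put $ps:=x$. Let
$v(s,m):=s(m)$, and let $\leq$ be equality. By the second property, $p$ is
surjective and all these $G$-sets have depth at most $n$. Axioms (S1)--(S3) and
(R2) are then clear, while (R1) and (R3) follow from the first and third
properties.

Finally, let $r$ be the root of $T_{n}$. Given a finite $F$, take $K$ as in
Lemma \ref{cut} for $F$ and $k$, and put $g:=1-1|_{K}$, where $1\in G$ is the
constant function. Then $g\in U_{F,k}$ by (i). Since $r$ has height $k+2$, we
have $g(r)=1$ by (ii). So no subgroup $U_{F,k}$ fixes $[r,0]$. As monomorphisms
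of $G$-sets preserve stabilizers, the result follows.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
(1) In the Boolean topos $\cS_{G}$, which has a natural numbers object, there is
a locale whose topos of sheaves $\cY$ has all of the properties (a)--(d) of
Proposition \ref{reduction}. In particular it has no terminal distribution, no
associated cosheaf functor and no locally connected coreflection, and
$\Dist(\cY)^{\op}$ is not monadic over $\cY$.

(2) It is provable in ZF that, if every limit ordinal has cofinality $\omega$,
then there is such a locale in $\Set$.
\end{thm}

\begin{proof}
In each case we show that the distributions $x_{\sys}^{*}$, for $\sys$ rigid,
form an unbounded family on $\cE_{I}$. The theorem then follows by applying
Proposition \ref{reduction} to the localic cover of Proposition \ref{facts}(4).

(1) Let $\mu$ be a distribution on $\cE_{I}$. The object $\mu X$ of $\cS_{G}$
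has depth at most $k$ for some $k$. Let $\sys$ be the system given by Lemma
\ref{deep}. By Proposition \ref{embedding} there is no morphism
$x_{\sys}^{*}\to\mu$.

(2) We work in ZF with $\cS=\Set$ and $I=1$, noting that the proofs of
Propositions \ref{reduction} and \ref{embedding} use no choice. For an ordinal
$\lambda>0$ we define a system $\sys$ with $X_{\sys}=\lambda$ and
$A_{\sys}=\{0\}$. Let $Q_{\sys}$ be the set of sequences
$s\colon\bN\to\lambda$ such that $s_{0}=0$ and
\[
ps:=\sup\nolimits_{m}(s_{m}+1)<\lambda.
\]
Let $v$ be evaluation. Let $D$ consist of the pair $(0,0)$ and the pairs
$(\beta,\gamma)$ with $0<\beta\leq\gamma<\lambda$.

Every successor ordinal below $\lambda$ is a value of $p$, and by hypothesis so
is every limit ordinal below $\lambda$. This gives (S1), and (S2) is clear. For
(S3), suppose $ps\leq ps'$. If $s_{m}=0$, take $m'=0$. Otherwise
$0<s_{m}<ps'$, so that $s_{m}\leq s'_{m'}$ for some $m'$. Conversely, if each
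$s_{m}$ is at most some $s'_{m'}$, then $ps\leq ps'$, which gives (R3).
Conditions (R1) and (R2) are clear, so $\sys$ is rigid.

Given a distribution $\mu$, Hartogs' theorem provides an ordinal $\lambda>0$
which does not inject into $\mu X$. By Proposition \ref{embedding}, the
corresponding $x_{\sys}^{*}$ has no morphism to $\mu$.
\end{proof}

\begin{rem}
Gitik \cite{gitik} proved that the hypothesis of (2) is consistent with ZF,
provided ZFC is consistent with a proper class of strongly compact cardinals.
Under this assumption, then, ZF does not prove that precosheaves of sets on a
locale have associated cosheaves. Nor does it prove the theorems of \cite{funk}
and \cite{BFJS} for Grothendieck toposes. Part (1) needs no such assumption.
\end{rem}

\begin{rem}
Properties (a)--(d) also hold for the classifying topos $\cE_{I}$ itself, on
taking $q$ to be the identity. Proposition \ref{facts}(4) is needed only to make
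the example localic.
\end{rem}

The systems of Lemma \ref{deep} also bear on the problem studied by Blass
\cite{blass}. Define a \emph{commutative $N$-ary algebra} to be an object $Z$
with an operation $\sigma\colon Z^{N}\to Z$ such that
$\sigma(z\cdot\pi)=\sigma(z)$ for all permutations $\pi$ of $N$.

\begin{prop}\label{freealg}
In $\cS_{G}$ there is no free commutative $N$-ary algebra on $I$.
\end{prop}

\begin{proof}
By Proposition \ref{topos}, the elements of an exponential $Z^{N}$ are the
sequences whose terms are all fixed by a single $U_{F}$. Every permutation of
$\bN$ is an element of $N^{N}$. Suppose $\eta\colon I\to Z$ exhibits
$(Z,\sigma)$ as free. Let $Z$ have depth at most $k$, and take $\sys$ as in
Lemma \ref{deep}.

We define an equivariant map $j\colon X_{\sys}\to Z$ by recursion on rank. Put
$j(x):=\eta(\ell x)$ for atoms $x$, and $j(ps):=\sigma(j\cdot s)$ for
$s\in Q_{\sys}$. The sequence $j\cdot s$ lies in $Z^{N}$, because the members of
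$ps$ are fixed by a single $U_{F}$ and $j$ is equivariant on elements of lower
rank. Two enumerations of the members of $ps$ differ by a permutation, so
$j(ps)$ is well defined. Equivariance at $ps$ follows from that of $\sigma$.

Now let $Z':=X_{\sys}+\{\infty\}$. Define $\sigma'(s):=ps$ for $s\in Q_{\sys}$,
and $\sigma'(s):=\infty$ for all other $s\in(Z')^{N}$. This is a commutative
$N$-ary algebra in $\cS_{G}$. Map $I$ to $Z'$ by sending the elements of
$A_{\sys}$ to themselves and all others to $\infty$, and let $h\colon Z\to Z'$
be the induced homomorphism. Induction on rank gives $h(jx)=x$ for all
$x\in X_{\sys}$. So $j$ is a monomorphism, contrary to Lemma \ref{deep}.
\end{proof}

\begin{rem}
Swan \cite{swan} constructs such algebras of unordered trees in ZF, in the
spirit of Jech's theorem \cite{jech} that the hereditarily countable sets form a
set. There is no conflict with Proposition \ref{freealg}, since those arguments
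use replacement. In $\cS_{G}$ each of the systems of Lemma \ref{deep} exists,
but they have no coproduct.
\end{rem}

\section{Future Work}

We have not characterized the bases over which associated cosheaves always
exist. In particular, we do not know whether a weak choice principle such as the
existence of weakly initial sets of covers is sufficient. We also do not know
whether large cardinals are needed for the independence from ZF, as opposed to
the failure over an elementary topos.

\end{document}
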